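\documentclass{article}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\title{The Average-Case Lower Bound for Shellsort\\ from the Lower Bound for Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang, Li and Vit\'anyi that
$p$-pass Shellsort takes $\Omega(pn^{1+1/p})$ time on average, for every
increment sequence. If it made fewer swaps, then searching for each
insertion point in jumps would turn it into an algorithm that beats the
decision-tree bound for sorting.

Key words: Shellsort, average-case analysis, lower bounds, decision trees.
\end{abstract}

\section{Introduction}
The general lower bound on the average running time of Shellsort
\cite{Sh59} was proved by Jiang, Li and Vit\'anyi \cite{JLV00} forty years
after the algorithm appeared. We show that it follows in a few lines from
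the oldest lower bound for sorting: $c$ comparisons can sort at most $2^c$
different permutations.

Shellsort on $n$ keys is specified by positive integer increments
$h_1,\ldots,h_p$ with $h_p=1$. Pass $k$ groups the positions into
\emph{chains} according to their residues modulo $h_k$ and runs insertion
sort on each chain. That is, the keys of a chain are taken from left to
right, and each is swapped leftward past its larger predecessors.
Pratt \cite{Pr72} found increments with worst-case time
$O(n\log^2 n)$.\footnote{Throughout, $\log=\log_2$ and $\ln=\log_e$.}
On average, the best two-pass time is $\Theta(n^{5/3})$ \cite{Kn73}, and
three passes can achieve $O(n^{23/15})$ \cite{JK97}. Increment sequences
with average time $O(n\log n)$ have recently been obtained
\cite{DW26,CS26}.

The bound $\Omega(pn^{1+1/p})$ was first proved with Kolmogorov complexity
\cite{JLV99} and then by counting \cite{JLV00}. The counting proof has three
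steps. It shows, by undoing the passes, that the lengths of the $np$
insertions determine the input. It counts the lists of $np$ lengths with a
given sum. Finally, it estimates the resulting binomial coefficient and
solves for the sum. The shortest proof we know keeps these steps and uses
$\binom{u}{v}\le(eu/v)^v$ in the last one; recent accounts of the counting
argument, for logarithmic $p$, are \cite[Proposition 4.5]{Pa26a} and
\cite[Appendix B.2]{CS26}. A second approach writes the displacement of each
key as an integer combination of the increments. Vit\'anyi \cite{Vi18}
combines it with Kolmogorov complexity, and Pang \cite[Section 7]{Pa26b}
combines it with entropy estimates for partially sorted inputs.

\bigskip
\noindent{\bf Results:}
We prove both theorems of \cite{JLV00} in full, with explicit constants, as
Theorems~\ref{thm:set} and~\ref{thm:avg}. Our contribution is the proof,
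which is a reduction. We let Shellsort find each insertion point by jumps of
a fixed length followed by binary search, and apply the decision-tree bound
to the resulting algorithm. No pass has to be undone, since the
decision-tree bound holds for every correct sorting algorithm. No lists have
to be counted and no binomial coefficient estimated, since the cost of the
new algorithm is bounded by a linear function of the number of swaps. The
only analytic fact used is $n!\ge(n/e)^n$.

The ingredients are classical. The search is the one in the merging
algorithm of Hwang and Lin \cite{HL72}. Its answers spell out the Golomb
code \cite{Go66} of the insertion length, an instance of the correspondence
between searches and codes of Bentley and Yao \cite{BY76}. So the proof,
like that of \cite{JLV00}, ultimately measures the information in the
insertion lengths. That few inversions allow sorting with few comparisons is
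the theme of adaptive sorting; the closest result is the algorithm of
Elmasry and Fredman \cite{EF08}, which sorts a list with $I$ inverted pairs
in $n\log(I/n+1)+O(n)$ comparisons. We have not seen these ideas used to
bound Shellsort from below. The proofs that follow assume none of the
results just cited.

\section{The Lower Bound}
We use the cost model of \cite{JLV00}. The input is a permutation $\pi$ of
$1,\ldots,n$. Each key is inserted once in each pass (trivially, if it is
first in its chain), so there are $np$ insertions. An insertion that moves
its key past $m$ larger keys costs $m$ \emph{inversions} (swaps) and $m+1$
comparisons, the last being the test that stops it. Thus if $N(\pi)$ is the
total number of inversions, the total number of comparisons is $N(\pi)+np$.

The idea is that searching in jumps of length $q$ divides the term $N(\pi)$
by $q$, at a price of $\log q$ extra comparisons per insertion. When $q$ is
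a small constant times $n^{1/p}$, the charges per insertion add up to
$\Omega(np)$ less than sorting requires. The term $N(\pi)/q$ must make up
the difference.

\begin{theorem}\label{thm:set}
Let $1\le p\le\frac45\log(n/6)$ and fix any $p$ increments. Every set $S$ of
at least $n!/2^n$ inputs contains one on which Shellsort makes at least
$pn^{1+1/p}/120$ inversions, and hence at least as many comparisons.
\end{theorem}

\begin{proof}
We first construct the faster algorithm.

\begin{claim}\label{cl:jump}
For every integer $b\ge0$ there is a deterministic comparison sorting
algorithm that makes at most $N(\pi)/2^b+(b+1)np$ comparisons on each
input~$\pi$.
\end{claim}

\begin{proof}
Put $q=2^b$. Perform the same insertions as Shellsort, but find the length
$m$ of each one as follows. The predecessors of the key in its chain are
already sorted, so comparing the key with the $j$th nearest of them answers
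the question ``is $m\ge j$?'' (If there is no such predecessor, the answer
is no.) Ask this for $j=q,2q,3q,\ldots$ until the answer is no. This takes
$\lfloor m/q\rfloor+1$ questions and leaves $q$ consecutive candidates for
$m$. Binary search among them takes $b$ more questions, and the key is then
moved without further comparisons. Sum the bound $m/q+b+1$ over the $np$
insertions.
\end{proof}

Now recall the decision-tree bound. Inputs that give the same comparison
outcomes are rearranged in the same way, and a given rearrangement sorts
only one permutation. So distinct inputs reach distinct leaves of the
algorithm's binary decision tree. At most $2^c$ leaves have depth at most
$c$, so some $\pi\in S$ needs at least $\log|S|$ comparisons.

Put $L=\frac1p\log(n/6)$. Since $e^n\ge n^n/n!$ and $2e<6$, we have
$|S|\ge(n/6)^n$, that is, $\log|S|\ge Lnp$. By Claim~\ref{cl:jump}, for each
integer $b\ge0$ some $\pi\in S$ therefore satisfies
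\begin{equation}\label{eq:main}
 N(\pi)/2^b+(b+1)np\ \ge\ Lnp .
\end{equation}
By hypothesis $L\ge\frac54$, so we may take $b=\lfloor L-\frac54\rfloor$.
Then $L-b-1\ge\frac14$ and $b>L-\frac94$, and (\ref{eq:main}) gives
\[
 N(\pi)\ \ge\ \frac{2^b\,np}{4}\ \ge\ \frac{2^L\,np}{20}
 \ =\ \frac{(n/6)^{1/p}\,np}{20}\ \ge\ \frac{pn^{1+1/p}}{120}. \qedhere
\]
\end{proof}

Theorem 1 of \cite{JLV00} asserts the bound $\Omega(pn^{1+(1-\epsilon)/p})$
for the same sets $S$, when $0<\epsilon<1$ and $p\le\epsilon\ln n$. This is
contained in Theorem~\ref{thm:set}, because
$\ln n<\frac7{10}\log n\le\frac45\log(n/6)$ for $n\ge6^8$.

\begin{theorem}\label{thm:avg}
For all $n,p\ge1$ and every increment sequence, $p$-pass Shellsort makes at
least $pn^{1+1/p}/240$ comparisons on average over the $n!$ inputs. The same
bound holds for the average number of inversions if
$p\le\frac45\log(n/6)$, and in particular if $p=o(\log n)$ and $n$ is large.
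\end{theorem}

\begin{proof}
If $p\le\frac45\log(n/6)$, then by Theorem~\ref{thm:set} the inputs with
$N(\pi)<pn^{1+1/p}/120$ form a fraction less than $2^{-n}\le\frac12$ of all
inputs. This gives the bound for inversions, and so for comparisons.
Otherwise $n^{1/p}\le6(n/6)^{1/p}<6\cdot2^{5/4}<15$, and every input costs
at least $np>pn^{1+1/p}/15$ comparisons.
\end{proof}

We add three comments on the scope of the bound.
\begin{enumerate}
\item
With $u=(\log n)/p$ we have $pn^{1+1/p}=(2^u/u)\,n\log n$. So, as observed
in \cite{JLV00}, an average of $O(n\log n)$ comparisons forces
$p=\Theta(\log n)$.

\item
For $p\ge\log n$, Theorem~\ref{thm:avg}, like its counterpart in
\cite{JLV00}, concerns comparisons only. Counting also gives
$\Omega(n\log n)$ inversions whenever $p=O(\log n)$
\cite[Appendix B.2]{CS26}; our reduction does not give that extension.

\item
The model of \cite{JLV00} charges for the test that stops an insertion at
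the left end of its chain. Suppose that only comparisons between two keys
are charged. Theorem~\ref{thm:set} and the first case in the proof of
Theorem~\ref{thm:avg} are unaffected. The second case needs $\Omega(np)$
comparisons. This still holds if $p=O(\log n)$, by the decision-tree bound,
or if all $h_k\le n/2$, since pass $k$ makes at least $n-h_k$ comparisons.
Some restriction is then necessary: with $r=\lfloor\sqrt n\rfloor$, the
increments $n-1,\ldots,n-r$ followed by Pratt's use more than $r$ passes but
only $O(n\log^2 n)$ comparisons between keys.
\end{enumerate}

\section{Conclusion}
The Jiang--Li--Vit\'anyi bound is the decision-tree bound for sorting,
applied to Shellsort with a faster search. The proof never uses the
arithmetic of the increments. It applies unchanged to any sorting method
whose $p$ passes run insertion sort on the blocks of $p$ fixed partitions of
the positions. It leaves the following questions untouched.
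\begin{enumerate}
\item
What is the optimal average time for a fixed $p\ge3$? For $p=2$ the lower
bound has exponent $3/2$, whereas the true exponent is $5/3$ \cite{Kn73}.
\item
Pang \cite{Pa26a} obtains $O\bigl(pn(n^3\log n)^{1/(p+3/2)}\bigr)$
comparisons between keys on average with at most $p$ passes. Is the optimal
exponent $1+(c+o(1))/p$ for large fixed $p$, and if so, for which
$c\in[1,3]$?
\end{enumerate}

\end{document}
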